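# Pseudolikelihood in tensor Ising models: an exact criterion for √N-consistency, and all slower rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee's thesis proves that the maximum pseudolikelihood estimator (MPLE) in a p-tensor Ising model is √N-consistent under a spectral condition, provided the log-partition function F_N is of order N. We replace this sufficient condition by a necessary and sufficient one. Our only assumption on the interaction is that the energy is O(N), and we allow an unknown external field and covariates. The MPLE is then √N-consistent near a parameter with nonzero interaction strength if and only if some estimator is. This happens exactly when the model is exponentially separated from its non-interacting submodel. The energy assumption cannot be relaxed by any diverging factor. Under a uniform spectral bound we also prove a finite-sample sub-Gaussian error bound at scale F_N^{-1/2}, whatever the size of F_N.

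## 1. Introduction

### 1.1 Setting

Let Ω = {−1,1}^N. We identify a function on Ω with its multilinear polynomial, and write ∂_i, ∇ and ∇² for the derivatives of that polynomial. Thus ∂_i f does not depend on x_i, and ∇²f has zero diagonal. We write |·| for the Euclidean norm and ‖·‖ for the operator norm.

Fix integers p ≥ 2 and d ≥ 0. Let H = H_N be a known multilinear polynomial of degree at most p with zero constant term. Let z_1,…,z_N ∈ ℝ^d be known covariates with |z_i| ≤ 1 and N⁻¹∑z_i z_iᵀ ⪰ κI, where κ > 0 is fixed. We observe one sample from

$$P_\gamma(x)=2^{-N}\exp\Big(\beta H(x)+\sum_i\langle\theta,z_i\rangle x_i-F_N(\gamma)\Big),\qquad \gamma=(\beta,\theta)\in\mathbb R^{1+d}.$$

The p-tensor Ising model is the case d = 0 with H homogeneous of degree p. The case d = 1, z_i = 1 adds an unknown external field.

Put m_i = ∂_iH and w_i = (m_i, z_i). The MPLE γ̂ is the maximizer of the concave function

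$$\ell(\gamma)=\sum_i\big[x_i\langle\gamma,w_i\rangle-\log\cosh\langle\gamma,w_i\rangle\big].$$

If there is no unique maximizer, we count the error as infinite. An estimator is *√N-consistent at γ* if its error is O_P(N^{-1/2}) under P_γ.

### 1.2 Previous results

The theorem we improve is the general consistency theorem of the thesis [1, Theorem 9], also published in [2]. It extends Chatterjee's theorem [3] for p = 2. The "local interaction matrix" of [1] equals ∇²H(x)/(p(p−1)), so the theorem reads as follows.

> **Theorem ([1], [2]).** Let d = 0, β > 0, and let H_N be homogeneous of degree p. If sup_N E_β‖∇²H_N‖⁴ < ∞ and liminf F_N(β)/N > 0, then the MPLE is √N-consistent at β.

The thesis proves a converse for hypergraph stochastic block models. The best related results known to me are these.

**Slower rates.** For p = 2, Bhattacharya and Mukherjee [4] obtain the rate a_N^{-1/2} when F_N has order a_N throughout a neighbourhood of β, under further conditions. For p = 2 and bounded absolute row sums, Dagan, Daskalakis, Dikkala and Kandiros [5] obtain error O(F_N(β)^{-1/2}(log log N + log(1/δ))) with probability 1−δ.

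**Unknown field, p = 2.** Ghosal and Mukherjee [6] give sufficient conditions for nonnegative matrices with bounded row sums, and an impossibility result for dense Erdős–Rényi graphs. Chen, Sen and Wu [7] treat matrices of bounded operator norm under a Hessian condition. They verify it for spin glasses of average degree ≫ log N.

**Unknown field, p = 3.** Mukherjee, Sen and Wu [8] give sufficient conditions for cubic tensors with bounded row sums. They also find regimes where the pseudolikelihood is ill-conditioned, without proving that other estimators fail there. They list spin-glass tensors and orders p > 3 as open directions.

**Covariates and limit laws.** Under row-sum conditions, Daskalakis, Dikkala and Panageas [9] treat covariates, and Deb [10] proves central limit theorems.

### 1.3 New results

Call (H_N) **extensive** if there is a constant K with

$$\max_{x\in\Omega}|H_N(x)|\le KN\quad\text{for all }N.$$

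Bounded absolute row sums imply this. So does a uniform bound on ‖∇²H_N(x)‖ for homogeneous H_N. It also holds for every hypergraph with the usual scaling H = (N/|E|)∑_{e∈E} x_e, whatever its degrees. Here x_e = ∏_{i∈e} x_i.

Let B(μ,π) = −log ∑_x √(μ(x)π(x)) be the Bhattacharyya distance. Define

$$\Delta_N(\gamma)=\inf_{\theta'}B(P_\gamma,P_{0,\theta'}),\qquad D_N(\gamma)=\inf_{\theta'}\mathrm{KL}(P_{0,\theta'}\,\|\,P_\gamma).$$

Call (H_N) **equicontinuous** if for every ε > 0 there is δ > 0 such that, for all large N, |H_N(x)−H_N(y)| ≤ εN whenever x and y differ in at most δN coordinates. Bounded row sums imply this, as does a uniform spectral bound for homogeneous H_N.

**Theorem 1 (exact criterion).** *Let (H_N) be extensive, and fix γ = (β,θ) with β ≠ 0. The following are equivalent.*

- *(a) liminf Δ_N(γ)/N > 0.*
- *(b) The MPLE is √N-consistent at every point of some neighbourhood of γ.*
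- *(c) Some estimator is √N-consistent at every point of some neighbourhood of γ.*

*If (H_N) is also equicontinuous, they are equivalent to*

- *(d) liminf D_N(γ)/N > 0.*

For d = 0 we have Δ_N = ½F_N(β) − F_N(β/2) and D_N = F_N(β). So for extensive equicontinuous models, the free energy condition of [1] is both necessary and sufficient, and the spectral condition can be deleted. Without equicontinuity, (d) is not sufficient, as H = Nx_1x_2 shows.

For an unknown external field h,

$$D_N(\beta,h)=F_N(\beta,h)-\max_{|t|\le1}\{\beta H_N(t,\dots,t)+Nht-NI(t)\},$$

where I(t) = ½[(1+t)log(1+t) + (1−t)log(1−t)]. Condition (d) then says that the free energy exceeds the best constant mean-field value by order N.

**Theorem 2 (all rates).** *Let d = 0, β > 0, and let H be homogeneous of degree p.*

*(i) If β·max_x‖∇²H(x)‖ ≤ K, there is c = c(p,K) > 0 such that for every N and 0 < η ≤ 1,*

$$P_\beta\big(|\hat\beta-\beta|\ge\eta\beta\big)\le2\exp\big(-c\,\eta^2F_N(\beta)\big).$$

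*(ii) For 0 ≤ a < β and 0 < δ ≤ (β−a)/4, every estimator β̃ satisfies*

$$\sup_{b\in[a,\beta]}P_b\big(|\tilde\beta-b|\ge\delta\big)\ge\tfrac14\exp\big(-32\,\delta^2F_N(\beta)/(\beta-a)^2\big).$$

*(iii) If F_N(β) does not tend to infinity, no estimator is consistent at two distinct points of [0,β].*

Under a uniform spectral bound, the MPLE is therefore consistent as soon as F_N(β) → ∞, with error O(√(log(2/δ)/F_N(β))) at confidence 1−δ. Compared with [5], this covers every p, replaces row sums by the operator norm, removes the log log N term, and gives sub-Gaussian tails. If a > 0 and F_N(a) ≍ F_N(β), then (i) and (ii) match on [a,β] up to constants.

The moment hypothesis of [1] concerns only typical configurations, so Theorem 1 does not formally contain it. That hypothesis can be weakened too.

**Theorem 3.** *The theorem of [1] quoted above holds with the exponent 4 replaced by any q > 1.*

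The next corollary settles two concrete families. Part (i) addresses the two open directions of [8] mentioned above, for binary spins.

**Corollary 4.** *In each of the following cases, the MPLE is √N-consistent at every (β,θ) with β ≠ 0.*

*(i) Almost surely, for the mixed p-spin model H = ∑_{k=2}^p a_k N^{(1−k)/2} ∑_{|e|=k} g_e x_e, where the a_k are fixed, a_p ≠ 0, and the g_e are independent standard Gaussians.*

*(ii) For H = ∑_{e∈E_N} J_e x_e on a p-uniform hypergraph, if ∑_{e∈E_N}(1+|J_e|) = O(N) and, for some fixed c > 0, there are at least cN disjoint edges with |J_e| ≥ c.*

Part (ii) allows unbounded degrees and couplings, as in diluted spin glasses of constant average degree.

Finally, extensivity is the exact growth condition for Theorem 1.

**Proposition 5.** *Let L_N → ∞. There are quadratic forms H_N, with max|H_N| ≤ L_N N for large N, such that for d = 0 and every β > 0, conditions (a) and (c) hold but √N|β̂−β| → ∞ in probability.*

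We treat only binary spins and fixed d. We make no claims about limit laws or high-dimensional covariates.

### 1.4 Standard tools

Besides Pinsker's inequality, we use four published results.

**(T1) Grothendieck's factorization theorem** [11, §2]. Suppose a real matrix A satisfies |vᵀAw| ≤ L‖v‖_∞‖w‖_∞ for all v, w. Then there are probability vectors λ, λ′ such that, for all v, w,

$$|v^{\mathsf T}Aw|\le 2L\Big(\sum_i\lambda_iv_i^2\Big)^{1/2}\Big(\sum_j\lambda'_jw_j^2\Big)^{1/2}.$$

**(T2) The log-Sobolev inequality for product measures** [12, Chs. 4–5]. If π(x) ∝ e^{⟨h,x⟩} and ‖h‖_∞ ≤ R, then

$$\mathrm{Ent}_\pi(g^2)\le C_R\sum_{\{x,y\}}\min(\pi(x),\pi(y))\,(g(x)-g(y))^2,$$

where the sum is over the edges of the cube.

**(T3) Marton's inequality** [12, Ch. 8]. If π is a product measure, any ν can be coupled with π so that the expected Hamming distance is at most √(N·KL(ν‖π)/2).

**(T4) The Bretagnolle–Huber inequality** [13, Ch. 2]. For every event E, P(E) + Q(Eᶜ) ≥ ½e^{−KL(P‖Q)}.

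## 2. Inequalities for an arbitrary Gibbs measure

In this section μ ∝ e^U is any positive probability measure on Ω, and E is expectation under μ. Write

$$u=\nabla U,\qquad A=\nabla^2U,\qquad r_i=x_i-\tanh u_i,\qquad s_i=\operatorname{sech}^2u_i .$$

Given the other spins, x_i has mean tanh u_i and variance s_i. Hence, for any f and any b that does not depend on x_i,

$$E[b\,r_i f]=E[b\,s_i\,\partial_if].\tag{1}$$

This is the conditional centering behind Chatterjee's exchangeable-pair argument [3].

As x_i takes its two values, u_j takes the two endpoints of an interval I_{ij} of length 2|A_{ij}|. So for locally Lipschitz ψ,

$$\partial_i\psi(u_j)=A_{ij}\times(\text{the average of }\psi'\text{ over }I_{ij}),\tag{2}$$

read as 0 when A_{ij} = 0. Consequently, if |φ″| ≤ ψ′ everywhere, then

$$|\partial_i\phi(u_j)-A_{ij}\phi'(u_j)|\le|A_{ij}|\int_{I_{ij}}\psi'=2A_{ij}\,\partial_i\psi(u_j).\tag{3}$$

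The proofs in [1, 3] bound this Taylor remainder by a multiple of A_{ij}², and then use a spectral assumption. We keep it in the form (3), which (1) turns back into an expression linear in A.

Put ρ_i = (1+|u_i|)|r_i| and

$$\Lambda=E\max\{\|A\xi\|_1:\ |\xi_i|\le\rho_i\text{ for all }i\}.$$

Since |r_i| ≤ 2, for every real k ≥ 2 we have

$$E[\rho_i^k\mid x_j,\ j\ne i]\le2^{k-2}(1+|u_i|)^ks_i\le C_k.\tag{4}$$

**Lemma 6 (variance of the score).** *Let b_i = αu_i + c_i, with constants α, c_i ∈ [−1,1], and let S = ∑b_i r_i. Then ES² ≤ C(N+Λ) for an absolute constant C.*

*Proof.* Write S = ∑_j [b_j x_j − φ_j(u_j)], where φ_j(t) = (αt+c_j) tanh t. The derivatives φ_j′ are bounded by an absolute constant. Also |φ_j″| ≤ ψ′ for the bounded function

$$\psi(t)=\int_0^t(4+2|y|)\operatorname{sech}^2y\,dy .$$

Let ζ_j = αx_j − φ_j′(u_j). By (3),

$$|\partial_iS-b_i-(A\zeta)_i|\le2\sum_jA_{ij}\,\partial_i\psi(u_j).$$

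By (1), ES² = ∑_i E[b_i s_i ∂_iS]. Therefore

$$ES^2\le\sum_iE[b_i^2s_i]+E\sum_{i,j}b_is_iA_{ij}\zeta_j+2\sum_{i,j}E\big[|b_i|A_{ij}\,s_i\,\partial_i\psi(u_j)\big].$$

The first term is at most CN. Since s_i ≤ 2(1−|tanh u_i|) ≤ 2|r_i|, we have |b_i s_i| ≤ 2ρ_i. As ζ is bounded, the second term is at most CΛ.

The factor |b_i|A_{ij} does not depend on x_i. So by (1) the third term equals

$$2E\sum_{i,j}|b_i|\,r_i\,A_{ij}\,\psi(u_j),$$

which is at most 2‖ψ‖_∞Λ. ∎

**Lemma 7 (bounds on Λ).**

*(i) Let f have degree at most p, with |f| ≤ M on Ω. Then ‖∇f(x)‖₁ ≤ C_pM for all x ∈ Ω. If moreover A = ∇²f, then Λ ≤ C_pM.*

*(ii) For any U and any q > 1, Λ ≤ C_q N (E‖A‖^q)^{1/q}.*

*Proof.* (i) By multilinearity, |f| ≤ M on [−1,1]^N. For x, v, w ∈ [−1,1]^N, the polynomial (a,b,c) ↦ f(ax+bv+cw) has degree at most p and is bounded by M on [−⅓,⅓]³. Such polynomials form a finite-dimensional space. Hence the derivatives ∂_b and ∂_b∂_c at (1,0,0) are bounded by L := C_pM. That is,

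$$|\langle v,\nabla f(x)\rangle|\le L,\qquad|v^{\mathsf T}\nabla^2f(x)w|\le L.$$

The first bound gives the claim on ‖∇f‖₁. By the second bound and (T1), for each y ∈ Ω there is a probability vector λ(y) such that, for all ξ,

$$\|A(y)\xi\|_1\le2L\Big(\sum_i\lambda_i(y)\xi_i^2\Big)^{1/2}\le L\Big(1+\sum_i\lambda_i(y)\xi_i^2\Big).\tag{5}$$

The weight λ_i(y) may depend strongly on y_i, so (4) cannot yet be applied. We smooth the weights by polynomial extrapolation from the noise operator, a device familiar from Bernstein–Markov inequalities on the cube (see [14]).

Let k_t(x,y) = ∏_i (1+t x_i y_i)/2, so that ∑_y k_t(x,y)A(y) = A(tx). This is a polynomial in t of degree at most p. Lagrange interpolation at t_l = l/(2p), 0 ≤ l ≤ p, gives constants c_l depending only on p with

$$A(x)=\sum_lc_l\sum_yk_{t_l}(x,y)A(y).$$

Define

$$\bar\lambda_i(x)=\sum_l|c_l|\sum_yk_{t_l}(x,y)\lambda_i(y),\qquad C'=\sum_l|c_l| .$$

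Then ∑_i λ̄_i(x) = C′, and (5) gives ‖A(x)ξ‖₁ ≤ L(C′ + ∑_i λ̄_i(x)ξ_i²).

Since t_l ≤ ½, flipping x_i changes λ̄_i(x) by a factor of at most 3. Thus λ̄_i ≤ 3E[λ̄_i | x_j, j ≠ i]. By (4), E[λ̄_i ρ_i²] ≤ 3C_2 Eλ̄_i. Summing over i gives Λ ≤ LC′(1+3C_2).

(ii) We may assume q ≤ 2, so the conjugate exponent q′ is at least 2. If |ξ_i| ≤ ρ_i for all i, then ‖Aξ‖₁ ≤ √N ‖A‖ |ρ|. By Jensen's inequality and (4), E|ρ|^{q′} ≤ C_{q′}N^{q′/2}. Hölder's inequality finishes the proof. ∎

For any probability measures ν, μ, π with μ and π positive, Jensen's inequality gives

$$\mathrm{KL}(\nu\|\mu)+\mathrm{KL}(\nu\|\pi)=-2E_\nu\log\frac{\sqrt{\mu\pi}}{\nu}\ \ge\ 2B(\mu,\pi),\tag{6}$$

with equality when ν ∝ √(μπ). The next lemma turns separation of measures into separation of local fields.

**Lemma 8.** *Let π ∝ e^{⟨h,x⟩} with ‖h‖_∞ ≤ R, and let T = ∑_j min(|u_j−h_j|, 1). For every ε > 0,*

$$\big(B(\mu,\pi)-C_R\,\varepsilon N\big)\,\mu(T\le\varepsilon N)\le C_R\Big(1+\frac{\Lambda}{\varepsilon^2N}\Big).$$

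*Proof.* Let ψ_j(t) be t−h_j truncated to [−1,1], so that T = ∑|ψ_j(u_j)|. Since 0 ≤ ψ_j′ ≤ 1, Cauchy–Schwarz and (2) give

$$(\partial_iT)^2\le N\sum_j(\partial_i\psi_j(u_j))^2\le N\sum_jA_{ij}\,\partial_i\psi_j(u_j).$$

By (1),

$$\sum_iE[s_i(\partial_iT)^2]\le N\,E\sum_{i,j}r_iA_{ij}\psi_j(u_j)\le N\Lambda.\tag{7}$$

Let f = min(1, (2−T/(εN))₊) and a = Ef². Then a ≥ μ(T ≤ εN), and we may assume a > 0. We apply (T2) to g = f√ω, where ω = μ/π.

Take an edge {x,y} in direction i, labelled so that ω(x) ≥ ω(y). Then √(ω(y)/ω(x)) = e^{−|u_i−h_i|}, and

$$g(x)-g(y)=f(x)\sqrt{\omega(x)}\,\big(1-e^{-|u_i-h_i|}\big)+\sqrt{\omega(y)}\,\big(f(x)-f(y)\big).$$

Also

$$\min(\pi(x),\pi(y))\,\omega(y)\le\min(\mu(x),\mu(y))\le\tfrac12(\mu(x)+\mu(y))\,s_i,$$

because s_i = 4μ(x)μ(y)/(μ(x)+μ(y))². So this edge contributes at most

$$2\mu(x)f(x)^2\min(|u_i-h_i|,1)+4(\mu(x)+\mu(y))\,s_i\,(\partial_if)^2$$

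to the sum in (T2). Now sum over edges. We have T ≤ 2εN on the support of f, and |∂_i f| ≤ |∂_iT|/(εN). With (7), this gives

$$\mathrm{Ent}_\pi(g^2)\le C_R\Big(4\varepsilon Na+\frac{4\Lambda}{\varepsilon^2N}\Big).$$

For a lower bound, let ν = f²μ/a. Then Ent_π(g²) = a·KL(ν‖π) and KL(ν‖μ) ≤ log(1/a). By (6),

$$\mathrm{Ent}_\pi(g^2)\ge 2aB(\mu,\pi)-a\log(1/a)\ge 2aB(\mu,\pi)-1.$$

Combining the two bounds and enlarging C_R proves the lemma. ∎

## 3. Proof of Theorem 1

We apply Section 2 with μ = P_γ. Then u_i = βm_i + ⟨θ,z_i⟩ and A = β∇²H. By extensivity and Lemma 7(i), there is a constant L with

$$\Lambda\le LN,\qquad\sum_i|w_i(x)|\le LN\quad\text{for all }x.\tag{8}$$

We also use the identity

$$B(P_\gamma,P_{\gamma'})=\tfrac12F_N(\gamma)+\tfrac12F_N(\gamma')-F_N\big(\tfrac{\gamma+\gamma'}2\big).\tag{9}$$

The function F_N/N is (K+1)-Lipschitz. By (9), so is Δ_N/N. Hence (a) is an open condition on γ.

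### 3.1 A sufficient condition at one point

Consider the following condition on γ.

**(N)** For every v ∈ ℝ^d there is ε > 0 such that

$$P_\gamma\Big(\sum_i\min(|m_i-\langle v,z_i\rangle|,1)\ge\varepsilon N\Big)\to1.$$

**Lemma 9.** *If (H_N) is extensive, β ≠ 0 and (N) holds, then the MPLE is √N-consistent at γ.*

*Proof.* For a unit vector e = (e_0,e′) ∈ ℝ^{1+d}, put Φ(e) = N⁻¹∑_i min(|⟨e,w_i⟩|, 1).

If e_0 = 0, then Φ(e) ≥ N⁻¹∑⟨e′,z_i⟩² ≥ κ. If e_0 ≠ 0, then (N) with v = −e′/e_0 gives ε_e > 0 with P_γ(Φ(e) ≥ ε_e) → 1. By (8), Φ is L-Lipschitz for every x. Compactness of the sphere therefore gives ε > 0 with

$$P_\gamma\Big(\min_{|e|=1}\Phi(e)\ge\varepsilon\Big)\to1.\tag{10}$$

On this event, ∑_i min(⟨e,w_i⟩², 1) ≥ ε²N for every unit vector e. Let M = 2L/ε². By (8), at most ε²N/2 indices have |w_i| > M. So whenever |γ′−γ| ≤ 1,

$$-e^{\mathsf T}\nabla^2\ell(\gamma')e=\sum_i\langle e,w_i\rangle^2\operatorname{sech}^2\langle\gamma',w_i\rangle\ge\tfrac12\varepsilon^2N\operatorname{sech}^2\big((|\gamma|+1)M\big)=:cN.$$

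Next, ∇ℓ(γ) = ∑ w_i r_i and m_i = (u_i − ⟨θ,z_i⟩)/β. Each coordinate of ∇ℓ(γ) is thus a fixed multiple of a sum covered by Lemma 6. Hence E|∇ℓ(γ)|² = O(N).

Suppose the event in (10) holds and |∇ℓ(γ)| < cN. Along any ray from γ, the derivative of ℓ at distance t ≤ 1 is at most |∇ℓ(γ)| − cNt. By concavity, ℓ has a unique maximizer, and

$$|\hat\gamma-\gamma|\le\frac{|\nabla\ell(\gamma)|}{cN}=O_P(N^{-1/2}).\qquad∎$$

### 3.2 (a) ⇒ (b) ⇒ (c)

Assume (a) and fix v. Apply Lemma 8 with π = P_{0,θ+βv}, so that u_i − h_i = β(m_i − ⟨v,z_i⟩). For large N we have B(P_γ,π) ≥ Δ_N(γ) ≥ cN, and Λ ≤ LN. For a small fixed ε, the lemma gives P_γ(T ≤ εN) = O(1/N).

Since min(|βt|,1) ≤ max(1,|β|)·min(|t|,1), condition (N) holds. Lemma 9 gives √N-consistency at γ. As (a) is an open condition, (b) follows. The implication (b) ⇒ (c) is immediate.

### 3.3 (c) ⇒ (a)

Suppose (a) fails. Pass to a subsequence along which there are γ_N = (0,θ_N) with B(P_γ,P_{γ_N}) = o(N), and along which (γ_N−γ)/|γ_N−γ| converges to a unit vector e.

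On the segment from γ to γ_N, the gap between the chord of F_N and F_N itself is concave and nonnegative. It is therefore at most twice its midpoint value, which is o(N) by (9). The segment has length at least |β|, and F_N/N is uniformly Lipschitz. It follows that

$$f_N(t)=F_N(\gamma+te)/N$$

is within o(1) of an affine function, uniformly on [0,|β|].

Suppose an estimator γ̃ satisfies (c). Choose a > 0 with 4a ≤ |β| and with γ + [0,4a]e inside the neighbourhood in (c). By convexity,

$$\varepsilon_N:=f_N'(3a)-f_N'(a)\le\frac{f_N(4a)-f_N(3a)-f_N(a)+f_N(0)}a\to0.$$

Choose δ = δ_N → 0 such that √N δ → ∞ and Nδ²ε_N → 0. Put Q_t = P_{γ+te}. Then

$$\mathrm{KL}(Q_t\|Q_{t+\delta})=N[f_N(t+\delta)-f_N(t)-\delta f_N'(t)]\le N\delta\,[f_N'(t+\delta)-f_N'(t)].$$

Integrating, for δ ≤ a,

$$\int_a^{2a}\mathrm{KL}(Q_t\|Q_{t+\delta})\,dt\le N\delta^2\varepsilon_N\to0.$$

Let α_N(t) = Q_t(|γ̃ − γ − te| ≥ δ/2). By Pinsker's inequality,

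$$\alpha_N(t)+\alpha_N(t+\delta)\ge1-\sqrt{\mathrm{KL}(Q_t\|Q_{t+\delta})/2}.$$

Integrating over [a,2a] gives 2∫_a^{3a} α_N ≥ a − o(1). But (c) and √N δ → ∞ give α_N(t) → 0 for each t. This contradicts dominated convergence.

### 3.4 (a) ⇔ (d)

Taking ν = π in (6) gives D_N ≥ 2Δ_N. So (a) always implies (d).

Conversely, assume equicontinuity and suppose (a) fails. Along a subsequence, μ = P_γ and some π = P_{0,θ_N} satisfy B(μ,π) = o(N). For ν ∝ √(μπ), equality in (6) shows that KL(ν‖μ) and KL(ν‖π) are both o(N).

By (T3), ν and π can be coupled to disagree in an expected fraction η_N = o(1) of the coordinates. This has two consequences.

1. Equicontinuity and extensivity give E_νU − E_πU = o(N), where U = βH + ∑⟨θ,z_i⟩x_i.
2. The Shannon entropies of ν and π differ by at most the entropy of the disagreement set. That is at most N times the binary entropy of η_N, which is o(N).

For any σ, KL(σ‖μ) equals −(entropy of σ) − E_σU plus a constant independent of σ. Hence KL(π‖μ) = KL(ν‖μ) + o(N) = o(N), and (d) fails. This completes the proof of Theorem 1. ∎

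**Remark.** Take d = 1 and z_i = 1. If N⁻¹∑(m_i − m̄)² → 0 in probability, where m̄ is the average of the m_i, then (10) fails. So (a) and (c) fail too. This convergence is the ill-conditioning proved in [8] for the ferromagnetic edge–triangle model with nonnegative field, and for the edge–three-star model. Theorem 1 does not require homogeneity, so it applies to {0,1}-valued edges after an affine change of variables. Thus, for β ≠ 0, no estimator is √N-consistent throughout a neighbourhood of such a parameter.

## 4. Proof of Theorem 2

We use the notation of Section 2 with U = βH and μ = P_β. Euler's identity gives

$$\langle x,u\rangle=pU,\qquad Ax=(p-1)u.\tag{11}$$

In part (i) we have ‖A‖ ≤ K. Hence ∑_j A_{ij}² ≤ K² and |A_{ij}| ≤ K. All constants in the proof of (i) depend only on p and K. Define

$$Q=|u|^2,\qquad V=\sum_{i,j}A_{ij}^2,\qquad W=\sum_iu_i^2\operatorname{sech}^2(2u_i),$$

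$$S=\beta\ell'(\beta)=\sum_iu_ir_i=pU-\sum_iu_i\tanh u_i.$$

The quantity W is a lower bound for β²|ℓ″| on [0,2β], while Q+V controls the fluctuations of S. The next lemma compares them under any tilt of μ.

**Lemma 10.** *There is a constant C₀ such that, for every G: Ω → ℝ and ν ∝ e^{U+G},*

$$E_\nu(Q+V)\le C_0\,E_\nu\big(W+|\nabla G|^2\big).$$

*Proof.* Let t = tanh u and t̃ = tanh(u+∇G), coordinatewise. Put

$$q=E_\nu Q,\qquad v=E_\nu V,\qquad y=E_\nu(|t|^2+|\tilde t|^2).$$

Apply (1) for the measure ν to ⟨x−t̃, Aψ(u)⟩. With (11), this gives

$$E_\nu\big[(p-1)\langle u,\psi(u)\rangle-\langle\tilde t,A\psi(u)\rangle\big]=\sum_{i,j}E_\nu\big[(1-\tilde t_i^2)\,A_{ij}\,\partial_i\psi(u_j)\big].\tag{12}$$

First take ψ to be the identity. The right side is then at most v, so

$$q\le v+K\sqrt{qy}.$$

Next take ψ = tanh. The logarithm of sech² is 2-Lipschitz, and I_{ij} has length at most 2K. So (2) gives

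$$A_{ij}\,\partial_i\tanh u_j\ge e^{-4K}A_{ij}^2(1-t_j^2).$$

Since (1−t̃_i²)(1−t_j²) ≥ 1 − t̃_i² − t_j², identity (12) yields

$$e^{-4K}(v-K^2y)\le(p-1)\sqrt{qy}+Ky.$$

The bounds on q and v give q+v ≤ C(y+√(qy)), and hence q+v ≤ C₁y.

Finally, y ≤ E_ν(3|t|² + 2|∇G|²). For any M > 0, splitting according to whether |u_i| ≤ M gives

$$|t|^2\le\cosh^2(2M)\,W+Q/M^2.$$

Take M² = 6C₁ and absorb the resulting term q/2 into the left side. ∎

**Proof of (i).**

*Step 1: gradient bounds.* Suppose φ′(0) = 0 and |φ″| ≤ C. By (2),

$$\Big|\partial_i\sum_j\phi(u_j)-(A\phi'(u))_i\Big|\le2C\sum_jA_{ij}^2 .$$

We have |Aφ′(u)|² ≤ K²C²Q and ∑_i(∑_j A_{ij}²)² ≤ K²V. Apply this with φ(t) = t tanh t and with φ(t) = t² sech²(2t). We obtain a constant C₂ with

$$|\nabla S|+|\nabla U|+|\nabla W|\le C_2\sqrt{Q+V}.\tag{13}$$

*Step 2: an exponential moment.* Fix L ≥ 1 with L² ≥ 2C₀C₂² and L ≥ 2C₀(2C₂+1). For |λ| ≤ 1/L, put

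$$G=\lambda S+\lambda^2(U-LW).$$

We claim that

$$E_\mu e^G\le1.\tag{14}$$

As in Herbst's argument, we pass to the tilted measure ν ∝ e^{U+G}. Since KL(ν‖μ) = E_νG − log E_μe^G is nonnegative, it suffices to show E_νG ≤ 0.

By (13), |∇G| ≤ C₂|λ|√(Q+V). Lemma 10 and the choice of L then give

$$E_\nu(Q+V)\le2C_0E_\nu W.$$

Under ν, the conditional mean of x_i is t̃_i. Therefore

$$|E_\nu S|=|E_\nu\langle u,\tilde t-t\rangle|\le E_\nu\big[|u|\,|\nabla G|\big]\le C_2|\lambda|\,E_\nu(Q+V).$$

From pU ≤ S+Q we get E_νU ≤ (C₂+1)E_ν(Q+V). Altogether,

$$E_\nu G\le\lambda^2\big[2C_0(2C_2+1)-L\big]E_\nu W\le0,$$

which proves (14).

*Step 3: the estimator.* Since β²ℓ″ ≤ −W on [0,2β],

$$\beta\ell'((1+\eta)\beta)\le S-\eta W,\qquad\beta\ell'((1-\eta)\beta)\ge S+\eta W.$$

So if |S| < ηW, the MPLE exists and |β̂−β| < ηβ.

Let 𝓔_± = {±S ≥ ηW} and take λ = ±η/L. On 𝓔_± we have G ≥ λ²U. So (14) gives E_μ[1_{𝓔_±}e^{λ²U}] ≤ 1. Also E_μe^{−U} = e^{−F_N(β)}. By Hölder's inequality,

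$$\mu(\mathcal E_\pm)\le\big(E_\mu[1_{\mathcal E_\pm}e^{\lambda^2U}]\big)^{\frac1{1+\lambda^2}}\big(E_\mu e^{-U}\big)^{\frac{\lambda^2}{1+\lambda^2}}\le\exp\Big(-\frac{\eta^2F_N(\beta)}{2L^2}\Big).$$

This proves (i).

**Proof of (ii) and (iii).** These are standard two-point arguments. The function F = F_N is convex with F(0) = F′(0) = 0. For 0 ≤ b < b′ ≤ β,

$$\mathrm{KL}(P_b\|P_{b'})=F(b')-F(b)-(b'-b)F'(b)\le\min\big\{F(\beta),\ (b'-b)(F'(b')-F'(b))\big\}.$$

The first bound and (T4) give (iii).

For (ii), let n = ⌊(β−a)/(4δ)⌋, so that n ≥ (β−a)/(8δ). Let b_j = a + 2δj for 0 ≤ j ≤ n. Then

$$\sum_{j<n}\mathrm{KL}(P_{b_j}\|P_{b_{j+1}})\le2\delta\,F'\Big(\frac{a+\beta}2\Big)\le\frac{4\delta F(\beta)}{\beta-a}.$$

So one term is at most 32δ²F(β)/(β−a)². The events {|β̃−b_j| < δ} and {|β̃−b_{j+1}| < δ} are disjoint. Applying (T4) to that pair gives (ii). ∎

**Example.** Let H = D⁻¹∑_{e∈E} x_e on any D-regular p-uniform hypergraph. Then ‖∇²H‖ ≤ p−1. In the expansion of ∏_e(1 + x_e tanh(β/D)), every term has nonnegative mean under the uniform measure. Hence F_N(β) ≥ |E| log cosh(β/D) ≍ N/D. So whenever D = o(N), the MPLE has error O_P(√(D/N)) at every β > 0.

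## 5. Remaining proofs

### Proof of Theorem 3

The new input is the variance bound; the truncation step follows [1]. Let U = βH and S = βℓ′(β) = pU − ∑u_i tanh u_i. Lemmas 6 and 7(ii) give ES² = O(N).

Since Ee^{−U} = e^{−F_N(β)}, Markov's inequality gives P_β(U ≤ F_N(β)/2) ≤ e^{−F_N(β)/2}. So for some c > 0, with probability tending to one,

$$\sum_i|u_i|\ge pU-S\ge cN.$$

By (11), |u| ≤ ‖A‖√N. Given δ > 0, there is therefore L such that |u|² ≤ LN with probability at least 1−δ.

On both events, the indices with |u_i| ≤ 2L/c contribute at least cN/2 to ∑|u_i|. They therefore contribute at least c²N/4 to ∑u_i². It follows that −ℓ″ ≥ c′N on [β−1, β+1], with c′ > 0 independent of N. The last step of Lemma 9 finishes the proof. ∎

### Proof of Corollary 4

By Lemma 9, it suffices to check extensivity and (N).

**(i)** Each H(x) is a centred Gaussian with variance O(N). A union bound over x and the Borel–Cantelli lemma give extensivity almost surely.

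For (N) we use a small-ball union bound, as in [7]. Fix x. The degree-p part of H contributes the matrix

$$a_p^2N^{1-p}\Big[\binom{N-2}{p-1}I+\binom{N-2}{p-2}\mathbf 1\mathbf 1^{\mathsf T}\Big]$$

to the covariance of the Gaussian vector (x_i m_i)_i. So that covariance is at least cI for large N. Any n coordinates of the vector then have joint density at most (2πc)^{−n/2}.

Fix v. The probability that some x has at least N/2 indices with |m_i − ⟨v,z_i⟩| ≤ ε is at most 4^N(Cε)^{N/2}, for small ε. This is at most 2^{−N} for a suitable ε ∈ (0,1) that does not depend on v.

Apply Borel–Cantelli for each rational v, and approximate a general v to within ε/4. Almost surely, for every v and all large N,

$$\min_x\sum_i\min(|m_i(x)-\langle v,z_i\rangle|,1)\ge\varepsilon N/4.$$

This gives (N) for every γ.

**(ii)** Extensivity follows from ∑|J_e| = O(N). For a large constant M, at most cN/2 vertices have ∑_{e∋i}(1+|J_e|) > M. So at least cN/2 of the given disjoint edges avoid these vertices.

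Each such edge meets at most pM edges of E_N, and each of those meets at most p of the disjoint edges. We can therefore greedily choose e_1,…,e_n among them, with n ≥ c′N, so that no edge of E_N meets two of the e_l.

Condition on the spins outside ⋃e_l. The spin blocks on e_1,…,e_n are then independent. Their local fields are bounded by |β|M + |θ|, so every configuration of a block has conditional probability at least some c″ > 0.

Fix i ∈ e_l. After conditioning, m_i − ⟨v,z_i⟩ is a function of block l alone. Its coefficient on the nonconstant monomial x_{e_l∖{i}} is J_{e_l}. So its absolute value is at least c for at least one configuration of the block. Chebyshev's inequality over the n independent blocks gives (N). ∎

### Proof of Proposition 5

Choose even integers k = k_N → ∞ with k ≤ min(L_N, √N) for large N. Take ⌊N/4⌋ pairs and n = ⌊N/(2k)⌋ blocks of size k, all disjoint. Set

$$H=\sum_{\text{pairs }\{i,j\}}x_ix_j-\sum_{\text{blocks }\mathcal B}\ \sum_{\{i,j\}\subset\mathcal B}x_ix_j.$$

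Then |H| ≤ kN. The pair products are i.i.d. with mean tanh β, which gives (c). They also give (a), because the Bhattacharyya distance is nonnegative and additive over independent components.

Let M be the sum of the spins in one block. For even m with |m| ≤ k,

$$P_\beta(M=m)\propto\binom{k}{(k+m)/2}e^{-\beta m^2/2}.$$

Comparing with m = 0 gives P_β(M=m) ≤ e^{−βm²/2}. Also M converges in law to a variable M_∞ on 2ℤ with weights proportional to e^{−βm²/2}.

Inside the block, m_i = x_i − M. Put τ(t) = t tanh(βt). The block contributes to ℓ′(β) the mean-zero variable

$$Y=k-M^2-\frac{k+M}2\,\tau(M-1)-\frac{k-M}2\,\tau(M+1).$$

The ratio Y/k converges, in law and in all moments, to the nonconstant variable 1 − ½[τ(M_∞−1) + τ(M_∞+1)].

The blocks are independent and n → ∞. The pairs contribute only O_P(√N) to ℓ′(β), while k√n ≍ √(kN). By Lyapunov's central limit theorem, ℓ′(β)/(k√n) has a nondegenerate normal limit. Hence |ℓ′(β)|/√N → ∞ in probability.

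Finally, |ℓ″(b)| = ∑m_i² sech²(bm_i) ≤ N/b² for b > 0. Therefore

$$|\hat\beta-\beta|\ge\min\Big\{\frac\beta2,\ \frac{\beta^2|\ell'(\beta)|}{4N}\Big\},$$

and √N|β̂−β| → ∞ in probability. ∎
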